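# The exact art gallery theorem for piecewise-convex polygons with holes

Claude

*Autonomous unpublished manuscript*

## 1. Results

A *convex arc* is a segment, or an arc that together with its chord bounds a convex region. A (piecewise-convex) *gallery with h holes* is a compact connected region P bounded by h+1 disjoint Jordan curves. Each curve is divided by at least two *vertices* into convex arcs, and P is locally convex at all other boundary points. Two points *see* each other if the segment between them lies in P. A point sees a set if it sees all of it.

The extreme points of the convex hull of a hole are vertices; call them *hull vertices*. Each hole has at least three, so the number n of vertices satisfies n ≥ 3h+2.

**Previous results.** For h = 0, Karavelas and Tsigaridas [1] proved that ⌊2n/3⌋ vertex guards suffice, and asked for extensions to polygons with holes. Karavelas, Tóth and Tsigaridas [2] showed that ⌊2n/3⌋ is tight, and that ⌈n/2⌉ point guards may be needed. Cano, Tóth and Urrutia [3] proved that ⌈n/2⌉ point guards suffice, again for h = 0. Galleries with holes are the subject of a thesis [4], whose text I could not consult. I know of no earlier exact result for h ≥ 1.

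**What is new.** We determine the worst-case number of vertex guards for all n and h. The bound 2n/3 survives in the presence of holes, and each hole lowers it by one half.

**Theorem 1.** Let h ≥ 0 and n ≥ 3h+2. The largest number of vertex guards needed by a gallery with n vertices and h holes is exactly

$$\left\lfloor \frac{2n}{3}-\frac h2\right\rfloor ,$$

except that it is 3 for (n,h) = (5,1). Moreover, if h ≥ 2 and there are n* hull vertices, then ⌊2n/3 − n*/6⌋ vertex guards suffice.

**Theorem 2.** For any number of holes, ⌈n/2⌉ point guards suffice. For all h and n ≥ 3h+2, some gallery needs ⌊n/2⌋.

The method also applies to ordinary polygons with r reflex corners. The classical bound there is r guards [5], and the standard convex partition gives r+1−h.

**Theorem 3.** Let h ≥ 1, r ≥ 3h and (r,h) ≠ (3,1). A polygon with h holes and r reflex corners is guarded by ⌊r − 3h/2⌋ of its reflex corners. This is best possible, even for point guards.

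The cases h = 0 of Theorems 1 and 2 are the results of [1–3], so **we assume h ≥ 1**. Convex partitions by directed forests, their dual graphs, and the idea of enlarging a cell by moving its boundary come from [3, 6].

We partition the gallery into convex cells and try to 2-colour the vertices so that both colours see every cell. Certain disjoint odd cycles obstruct this, and each costs half a guard. The main work is to keep the hull vertices off these cycles.

## 2. Cut forests

Polygons may have holes. Their *edges* are the maximal boundary segments, and the endpoints of edges are *corners*. A polygon is *proper* if no edge joins two reflex corners.

For the upper bounds we may assume that the gallery is a proper polygon in which every arc, with its chord, forms a strictly convex polygon. Its reflex corners are then vertices. To see this, inscribe fine polygonal lines in the arcs and perturb them, keeping the vertices fixed. A subsequence of the guard sets converges, and the limit guards P, because a limit of sight segments lies in P. Likewise, in Theorem 3 we may assume that the polygon is proper, by bending edges slightly.

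A *cut tree* in a polygon Q is a plane tree of directed segments (*cuts*) in Q with the following properties.

1. It meets ∂Q exactly in its nodes of degree one, called its *ends*.
2. All cuts are directed towards one end, the *root*, which is not a corner. The other ends, the *sources*, are reflex corners.
3. All angles at inner nodes are at most π. The two angles inside Q at a source are less than π.

A *cut forest* is a family of disjoint cut trees. Write π_u for the path from a source u to its root λ(u). Paths may merge, but they never cross or split.

A cut forest is *complete* if every reflex corner is a source. It then divides Q into closed convex *cells*. Every cut forest can be completed: from each remaining reflex corner in turn, draw a segment in a generic direction allowed by property 3, until it meets ∂Q or a cut.

We use the following fact twice.

**(H)** If a finite plane straight-line graph has all angles at most π at every node outside a set E, then it lies in conv E.

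Indeed, an extreme point of its convex hull is a node with an angle greater than π.

The *dual graph* D of a complete cut forest has the cells as nodes. Its edges are the reflex corners, each joining the two cells that contain it. It has no loops.

**Lemma 4.** If Q has r reflex corners and h holes, then D is connected and has r+1−h nodes.

*Proof.* Each inner node and each source has one outgoing cut, so Euler's formula gives the count. Let v_1,…,v_j be the sources upstream of a cut, in planar order. Walking around this subtree shows that v_1,…,v_j is a trail in D between the cells on the two sides of the cut. Hence D is connected. ∎

Suppose Q has a hole. Repeatedly deleting nodes of degree one from D leaves its *core*. The core is connected, has minimum degree at least two, and is a cycle only if h = 1. Its edges are the *core corners*. The other reflex corners are *pendant*.

For a pendant corner u, let C_u be its cell farther from the core. Every cell outside the core is C_u for exactly one u. The other reflex corners in C_u are the *children* of u; this defines (proper) descendants and ancestors. A *leaf* is a pendant corner without children.

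**Lemma 5.** A reflex corner u is pendant if and only if π_u, together with a boundary path I_u from u to λ(u), bounds a disc R_u ⊂ Q. In that case C_u ⊂ R_u, and the descendants of u are the reflex corners in the interior of I_u.

*Proof.* Suppose u is a bridge of D. By the trail in Lemma 4, the two sides of a cut belong to different components of D−u exactly when the cut lies on π_u. So π_u separates Q. Conversely, if π_u separates Q, then u is a bridge.

In this situation, apply Euler's formula to one side of π_u. The number of nodes minus the number of edges of the corresponding component of D−u is the Euler characteristic of that side. So the component is a tree exactly when the side is a disc. ∎

**Lemma 6.** There is a complete cut forest in which every hole has a core corner.

*Proof.* Rotate Q so that its corners have distinct heights. Draw first the cuts from the highest corners of the holes. They all point upwards, so none of their paths returns to its own hole. Complete the forest and apply Lemma 5. ∎

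## 3. Enlarging the cell of a leaf

Fix a complete cut forest in a proper polygon Q with a hole.

**Lemma 7.** Let R ⊂ Q be a polygonal disc and σ ⊂ ∂R a segment. If no cut runs from ∂R∖σ into int R, then no cut runs from int R to σ.

*Proof.* Suppose one does. Trace it backwards along all branches, stopping each branch at ∂R. By hypothesis all branches stop on σ. By (H) the traced graph lies in σ, a contradiction. ∎

For a pendant corner u, its *successor* u⁺ is the next reflex corner along the boundary in the direction of I_u. Its *wall* is the boundary path from u to u⁺.

Let s be a leaf with wall W. The convex cell C_s is bounded by π_s and I_s ⊂ W. By symmetry, assume that it lies to the left of π_s.

Roll a directed supporting line ℓ of C_s backwards along π_s. It starts as the line of the last cut and turns clockwise. Its *final position* is the line of the first edge of W. Let y be the first point of π_s on ℓ, and let σ = [y,ξ] run forward along ℓ from y to ∂Q. Initially ξ = λ(s).

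As long as ξ is not a reflex corner and the interior of σ avoids ∂Q, the point ξ moves continuously along W. The closed curve

$$\pi_s[s,y]\cup\sigma\cup W[s,\xi]$$

bounds the union of C_s and the swept region. This union is convex, since all its angles are at most π.

Stop, taking limits, when one of these two conditions first fails or ℓ reaches its final position. Let K_s be the resulting convex set, so that C_s ⊂ K_s ⊂ Q. Every point of K_s sees C_s. Let R be the closure of K_s∖C_s.

**Lemma 8.** One of the following holds.

- **(a)** W ⊂ K_s.
- **(b)** The interior of σ meets ∂Q, first at a reflex corner z whose edges go strictly to the right of ℓ. The path π_z lies in R, meets σ only at z, and ends on W. We call z the *tooth* of s.
- **(c)** The line ℓ is in its final position.

*Proof.* Suppose σ overlaps an edge e. Neither y nor ξ is interior to e, since ξ was approached along W from the left of ℓ. So e ⊂ σ. As Q is proper, one end of e is a convex corner, which can only be ξ. The other end is reflex. Thus e is the last edge of W, and (a) holds. It also holds if ξ = s⁺.

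If (a) and (c) both fail, the interior of σ therefore meets ∂Q, and only at reflex corners whose edges go strictly to the right. Let z be the first. By property 3, its cut points strictly to the left, into int R.

The disc R is bounded by parts of σ, π_s and W, and no cut enters it from the last two. By Lemma 7, π_z cannot return to σ. It stays in R until it reaches W or joins π_s. ∎

When Q is our gallery, K_s contains a vertex φ(s) ≠ s, chosen as follows.

- In case (a), take s⁺. It differs from s because K_s cannot contain both edges at a reflex corner.
- In case (b), take the tooth.
- In the remaining case, σ prolongs the first edge of the gallery arc at s beyond s, so it does not meet that convex arc again. Take the other end of the arc. It lies on W[s,ξ] and is not reflex.

## 4. Tame polygons

A cut tree is *internal* if all its ends lie on the boundary of one hole. A polygon is *tame* if it admits no internal cut tree.

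**Proposition 9.** A tame proper polygon Q with a hole has a complete cut forest such that:

1. every hole has a core corner;
2. for each pendant corner u on a hole, C_u is seen by u⁺ or by a core corner.

*Proof.* Call a pendant corner on a hole *bad* if it violates condition 2.

Let u be any pendant corner on a hole. No root lies in the interior of I_u, since its tree would lie in R_u and be internal. If u is not a leaf, its whole wall therefore lies in C_u, so u is not bad. Also, the cell of a leaf contains a root, and only one cell of R_u does. Hence:

(∗) Bad corners are leaves, and at most one of u and its descendants is bad.

Among the complete forests satisfying condition 1, which exist by Lemma 6, choose one with the fewest bad corners. Subject to this, maximize the sum of their depths, where depth is the number of ancestors.

Suppose s is a bad leaf on a hole H, and enlarge C_s as in Section 3. Case (a) is impossible because s is bad. Case (c) is also impossible: K_s would be bounded by σ and W, and a generic chord of K_s from s, close to σ, would be an internal tree.

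So s has a tooth z, and the angle of K_s at y is less than π. Since z sees C_s, it is pendant. Its path ends on W, so z lies on H.

*Rerouting π_s.* Turn from the direction zy about z through the right side of ℓ, until an edge at z is met. Choose a generic point x on this edge, very close to z. Put

$$\Delta=\operatorname{conv}\{y,z,x\},\qquad \sigma'=[y,x],\qquad \gamma=\pi_s[s,y]\cup\sigma'.$$

The thin triangle Δ lies in Q and meets ∂Q only in [z,x] and possibly s. The segment σ′ contains no node of the forest except y. The angle to the left of σ′ at y is still less than π. By Lemma 8, γ is disjoint from π_z.

The path π_z splits R in two. Let R′ be the union of Δ and the part adjacent to [y,z]. Apart from σ′, this disc is bounded by parts of π_s, π_z and ∂Q, from which no cut enters its interior. By Lemma 7, every cut crossing σ′ is directed into Δ, and no cut reaches y from int R′.

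Consequently γ, together with the paths that reach it, each truncated at its first point on γ, is a cut tree T with root x. Indeed, the new nodes are T-junctions, and the outgoing cut at y has been turned without passing an incoming cut.

If C_s ⊂ R_z, then γ ⊂ R_z. No path crosses π_z, so all ends of T lie on I_z. Thus T is internal, a contradiction.

Hence R_z is the other side of π_z, which contains [z,ξ]. Put U = K_s ∪ Δ ∪ R_z. Its boundary relative to Q is γ, and it meets ∂Q only on H. So U is a disc cut off by γ. Its reflex corners are s, z and the descendants of z, all of them pendant.

*The new forest.* Erase the cuts inside U, add σ′, and complete the forest inside U. By Lemma 5, s is still pendant, its disc is now U, and z is its descendant.

Consider an old cell other than C_s and the cells of R_z. It has a reflex corner outside U, and γ meets its interior in at most one chord. It therefore gives exactly one new cell outside U, which keeps all its incidences except a possible one with z.

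Thus the new dual graph arises from the old one by deleting the branch of z and replacing the node C_s by a tree. The core is unchanged. Each pendant corner u outside U keeps its depth and successor, and C_u can only shrink. So no such corner becomes bad.

By (∗), U contains at most one bad corner, and this corner is a descendant of s. Either the number of bad corners has fallen, or it is unchanged and their total depth has risen. Both contradict our choice. ∎

## 5. Upper bounds in Theorems 1 and 3

We use a standard consequence of Euler tours [7, Lemma 6.1.1]: *a connected loopless multigraph that is not an odd cycle has a 2-colouring of its edges in which both colours occur at every node of degree at least two.*

**Lemma 10.** Fix a complete cut forest in P, and a set V of N points containing all reflex corners. Suppose each pendant corner u is assigned a point f(u) ∈ V that sees C_u. Let k be the number of odd cycles of f, including fixed points. Then at most (N+k)/2 points of V guard P, unless h = 1 and k = 0, in which case at most (N+1)/2 do.

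*Proof.* Consider the graph on V with edges u f(u). Each component is either a tree with exactly one non-pendant point, or consists of pendant corners and contains one cycle.

Suppose first that the core is not an odd cycle. Colour the core corners so that every core cell contains both colours. Extend the colouring to V so that u and f(u) get different colours, except for one u on each odd cycle. Give these k exceptional points both colours. Each colour class sees every cell, and the two sizes add up to N+k. Take the smaller class.

If the core is an odd cycle, then h = 1. We can colour the core so that only one cell, of our choice, lacks a colour. If k = 0, give one corner of that cell both colours.

If k ≥ 1, choose a corner q of least depth among those on cycles of f. Let q_1,…,q_j = q be its chain of ancestors, where q_1 lies in a core cell Z. Redefine f(q_i) = q_{i+1} for i < j; the cycles do not change. Let Z be the deficient cell. The component of q_1 contains no core corner, so we may swap its colours if necessary to give q_1 the colour missing at Z. ∎

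**Constructing f.** Start with P. As long as some piece admits an internal tree, cut the piece along it. Each step gives proper polygons and lowers the total number of reflex corners. So the process ends with tame pieces. Call a reflex corner on a hole of a final piece *special*.

*Every hull vertex of P is special.* By (H), an internal tree on a hole H lies in conv H. An extreme point of conv H cannot be a source of this tree, since its cut would leave conv H. Adding to H the tree and the regions it encloses gives a hole of a new piece, with the same convex hull. Every other hole remains a hole of some piece. So each hull vertex remains an extreme point of a hole throughout.

Use Proposition 9 in each final piece with a hole, and any complete cut forest in the other pieces. Together with the trees used for cutting, these form a complete cut forest of P, in which a tree rooted on an earlier cut becomes a branch.

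The dual graph of a piece is a subgraph of the dual graph D of P, so its core lies in the core of D. Hence a special corner u that is pendant in D is also pendant in its piece, with the same cell C_u. Let f(u) be the corner given by Proposition 9.

A cycle of f through a special corner stays on one hole of one piece. It moves between consecutive reflex corners of that hole and avoids a core corner of the hole. It therefore has length two. So, however we define f on the other pendant corners, **no odd cycle contains a hull vertex.**

**Theorem 1.** Let V be the vertex set. For a non-special pendant corner u, let f(u) be a child of u, or φ(u) if u is a leaf. There are no fixed points, so 3k ≤ n − n*. Lemma 10 gives at most

$$\frac{n+k}{2}\le \frac{2n}{3}-\frac{n^*}{6}\le\frac{2n}{3}-\frac h2$$

guards, unless h = 1 and k = 0. In that case it gives (n+1)/2. This is at most 2n/3 − 1/2 for n ≥ 6, and equals 3 for n = 5. ∎

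**Theorem 3.** Let V be the set of reflex corners, and put f(u) = u for non-special pendant u. Then k ≤ r−3h, so (r+k)/2 ≤ r−3h/2. In the exceptional case of Lemma 10, (r+1)/2 ≤ r−3/2 because r ≥ 4. ∎

## 6. Upper bound in Theorem 2

Use the forest of Lemma 6 in the gallery P.

**Lemma 11.** Let z_1,…,z_j (j ≥ 2) be pendant corners, each the parent of the next. Suppose z_j is a leaf with wall W, and λ(z_1) ∈ W. Put B_i = C_{z_i} for 1 ≤ i < j. Let B_0 and B_j be sets with

$$B_0\supset\pi_{z_1},\qquad B_j\supset C_{z_j}\cup W[z_j,\lambda(z_1)].$$

Then three consecutive sets B_i have a common point.

*Proof.* The paths I_{z_i} are nested, so all the roots λ(z_i) lie on W[z_j,λ(z_1)]. No path joins π_{z_i} or π_{z_{i+1}} from between them, since its source would be a descendant of z_i and an ancestor of z_{i+1}. So B_i contains both paths up to the point q_i where they merge, or entirely if they do not merge.

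If no q_i exists, then λ(z_{j−1}) lies in the last three sets. Otherwise, the first existing q_i lies in B_{i−1}. Take the last i for which q_i exists and lies in B_{i−1}. If q_i ∉ B_{i+1}, then q_{i+1} exists and precedes q_i on π_{z_{i+1}}. It then lies in B_i, contrary to the choice of i. Hence q_i ∈ B_{i−1} ∩ B_i ∩ B_{i+1}. ∎

Form a digraph with arcs from each pendant corner to its children, and from each leaf s to φ(s). Call a directed cycle of length L *cheap* if its L cells C_u can be guarded by at most L/2 points. Two consecutive cells C_u, C_v are both seen by v. So a cycle is cheap if L is even, or if one point sees three consecutive cells.

Let X be the set of pendant corners from which neither a non-pendant vertex nor a cheap cycle can be reached. Everything reachable from X lies in X.

*Step 1: from u ∈ X we can reach u⁺.* If u is not a leaf, then u⁺ is a descendant. If u is a leaf, then φ(u) is u⁺ or a tooth z. A tooth cannot be an ancestor of u, since Lemma 11 with B_0 = B_j = K_u would give a cheap cycle. So I_z ends on the wall of u and avoids u. Hence u⁺ is z or a descendant of z.

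*Step 2: no two corners e, e′ ∈ X have the same wall W in opposite directions.* Suppose they do.

First assume that e is not a leaf. Then e′ is its descendant, and I_{e′} ⊂ I_e forces e′ to be a leaf. A tooth of e′ would have its root on W ⊂ I_e and so be a descendant of e, contrary to Step 1. Thus W ⊂ K_{e′} and φ(e′) = e.

Consider the cycle that descends from e to e′ and returns to e. If its length exceeds two, let z_1 be the child of e on it. Then λ(z_1) ∈ W. No path joins π_{z_1} from outside R_{z_1}, since its source would be a descendant of e and an ancestor of z_1. So π_{z_1} ⊂ C_e. Lemma 11 with B_0 = C_e and B_j = K_{e′} shows that the cycle is cheap, a contradiction.

Now assume that both corners are leaves. Step 1 gives a cycle

$$e\to\varphi(e)\to\dots\to e'\to\varphi(e')\to\dots\to e .$$

If its length exceeds two, then by symmetry z = φ(e) is a tooth and an ancestor of e′. The set K_{e′} contains either W or the root of its tooth φ(e′). That root is not interior to I_z, since otherwise z would be an ancestor of e. Either way, K_{e′} ⊃ W[e′,λ(z)]. Lemma 11 with B_0 = K_e and B_j = K_{e′} shows that this cycle is cheap too, a contradiction.

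*Step 3: counting.* By Steps 1 and 2, repeatedly taking successors from a corner of X visits all reflex corners of its boundary component. Every hole has a core corner. So X is either empty, or is strongly connected and consists of all reflex corners of the outer boundary.

Choose an out-neighbour f(u) for each pendant corner u as follows. If X is nonempty, choose f on X to have a single cycle. Elsewhere, follow a maximal family of disjoint cheap cycles, and send the remaining corners along shortest paths to these cycles or to non-pendant vertices.

Consider a component of the graph of f that has a cheap cycle. While it has a node of degree one, place a guard at that node's neighbour and delete both nodes. The guard sees the cells of all deleted edges. At the end, only the edges of the cycle can remain. So the cells of the component need at most half as many guards as it has nodes.

Colour all other vertices as in Lemma 10. At most one of them needs both colours. This is clear if X is empty. Otherwise some corner of X lies in a core cell, and swapping the colours on X repairs an odd core at no cost. The total is at most ⌊(n+1)/2⌋ = ⌈n/2⌉. ∎

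## 7. Lower bounds

We use polygonal arcs and specify *witness* points. Non-visibility is an open condition, so the corners that are not vertices can be rounded to give smooth arcs.

### The outer boundary

Start with a convex polygon with many corners. By an affine map, identify a small neighbourhood of a corner with a large part of the quadrant x ≤ 1, y ≥ 0. Replace the boundary segment from a = (0,0) to (1,0) by one of two paths.

**Hook:** a, (−1,−2), (1,−2), (1,0). Its vertices are a and (1,1), and only a is reflex. The witness (−1,−2) sees only the triangle (−1,−2), (1,−2), (1,2).

**Chamber:** a, p = (−9,−4), b = (−6,−3), q = (−2,−3), c = (−2,−2), (1,−2), (1,0). Its vertices are a, b, c. It needs two vertex guards:

| Witness | Polygon it sees | Vertices it sees |
|---|---|---|
| p | p, (1,−2/3), (1,4/9) | a, b |
| q | q, (−2,−8/9), (−27/4,−3) | b, c |
| (−1,−2) | (−9/2,−2), (1,−2), (1,2), a | c, a |

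For m ≥ 2 with m ≠ 3, use ⌊m/3⌋ chambers. If m ≡ 2 (mod 3), add a hook. If m ≡ 1, make one more corner a vertex. All arcs are convex, because the gadgets are tiny and an arc starting at c stops before returning to the side of the polygon that contains a.

For m = 3, take a triangle v_1v_2v_3. Replace each side v_iv_{i+1} by a path v_i p_i v_{i+1}, where p_i is near 2v_{i+1}−v_i and just outside the line of that side. The witness p_i sees only points near this line, so it sees just two vertices.

For every m ≥ 2 we now have a gallery O_m with m vertices whose witnesses need ⌊2m/3⌋ vertex guards. This recovers the bound of [2], with an additional property: there is an open disc Ω ⊂ O_m no point of which is seen by a witness.

### The holes

We use three gadgets.

- **Dart:** the hole (0,0), (2,−1), (1,0), (2,1). It has three vertices and the witness (1,0).
- **Double dart:** the hole (−2,−1), (2,−1), (1,0), (2,1), (−2,1), (−1,0). It has four vertices and the witnesses ±(1,0).
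- **Linked pair:** the hole (−1,0), (1,1), (5,−1), (4,1), (5,5), together with its reflection in the origin. It has six vertices and the witnesses ±(4,1) and (0,0).

In each case the vertices are the extreme points of the holes. In the linked pair, the origin sees only the triangle (−1,0), (1,1), (3,0) and its reflection. Every other witness sees only within a cone opening horizontally away from the gadget. So the witnesses of a gadget have pairwise disjoint views.

After the map (x,y) ↦ (x,εy), a gadget and its views within any bounded region lie in an arbitrarily thin strip. Place small copies in Ω, along disjoint parallel strips that avoid the outer vertices. Each new witness sees only vertices of its own gadget, and no old witness sees a new vertex. So the required numbers of guards add.

With linked pairs and at most one dart, h holes with 3h vertices force ⌊3h/2⌋ guards. For odd h, replacing the dart by a double dart gives 3h+1 vertices and forces (3h+1)/2 guards.

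### Conclusion

Put m = n−3h.

**Theorem 1.** Use O_m and holes with 3h vertices, unless h is odd and m ≡ 1 (mod 3). In that case use O_{m−1} and holes with 3h+1 vertices. In every case the number of guards forced is

$$\left\lfloor \frac{2m}{3}+\frac{3h}{2}\right\rfloor=\left\lfloor\frac{2n}{3}-\frac h2\right\rfloor .$$

For (n,h) = (5,1), take the vertices s = (−3,0) and t = (3,0). Join them by the arc s, (−6,1), (0,3), (6,1), t and by its reflection in the x-axis. Add the triangular hole a = (0,2), b = (−1,−2), c = (1,−2). The witnesses

(−6,1), (6,1), (6,−1), (0,−2), (−6,−1)

see exactly the vertices

{s,a}, {a,t}, {t,c}, {c,b}, {b,s},

respectively. These pairs form a 5-cycle, so three guards are needed.

**Theorem 2.** Use only hooks, ⌊m/2⌋ of them, and choose the strips to avoid their views. All witnesses then have pairwise disjoint views. If m is odd, spend the spare vertex on a double dart when h is odd, and on an unused corner otherwise. This gives ⌊n/2⌋ witnesses.

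**Theorem 3.** In the same way, use r−3h hooks and holes with 3h reflex corners. This gives r − 3h + ⌊3h/2⌋ = ⌊r − 3h/2⌋ witnesses with pairwise disjoint views. ∎

For odd n, Theorem 2 leaves a gap of one guard. We have not tried to match the O(n log n) running time obtained in [1] for h = 0.
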